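\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xpos}{\mathcal{X}_\bs(\mathbb{R}_{>0})}
\newcommand{\Xtrop}{\mathcal{X}_\bs(\mathbb{R}^{\mathrm{trop}})}
\newcommand{\bExch}{\mathbb{E}\mathrm{xch}_\bs}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\one}{\boldsymbol{1}}

\title[A short proof of the cluster earthquake theorem]{A short proof of the earthquake theorem for cluster algebras of finite type}
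\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the earthquake theorem of Asaka, Ishibashi and Kano: in finite type, the cluster earthquake map based at any point is a homeomorphism from the tropical $\X$-manifold onto the cluster $\X$-manifold. The proof rests on the observation that the logarithmic ratios of the coordinates of two positive points mutate by the tropical rule, up to a bounded error that vanishes on the wall. It treats all types at once and uses only point-set topology. The same argument trivializes the tangent bundle by infinitesimal earthquakes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Earthquakes on surfaces}
An earthquake changes a hyperbolic structure by shearing it along a measured geodesic lamination. Thurston's earthquake theorem \cite{Thu} says that, on a closed surface, each hyperbolic structure is reached from any other by exactly one left earthquake. It enters Kerckhoff's solution of the Nielsen realization problem \cite{Ker}, and Bonsante--Krasnov--Schlenker \cite{BKS} extended it to surfaces with geodesic boundary.

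By the work of Fock--Goncharov \cite{FG07}, hyperbolic structures and laminations on a marked surface are the positive real points and the tropical points of one cluster variety. In cluster coordinates, an earthquake along the arcs of an ideal triangulation multiplies each cross ratio by the exponential of the weight of its arc \cite[Appendix B]{AIK}.

\subsection{The cluster earthquake theorem}
Asaka, Ishibashi and Kano \cite{AIK} turned this formula into a definition. Let $\bs$ be a mutation class of finite type. Given $g_0\in\Xpos$ and $L\in\Xtrop$, choose a seed $v$ in which all the coordinates $x_i^{(v)}(L)$ are non-negative, and define $E(g_0,L)\in\Xpos$ by
\[
 X_i^{(v)}(E(g_0,L))=\exp\big(x_i^{(v)}(L)\big)\,X_i^{(v)}(g_0)\quad\text{for all $i$}.
\]
The purpose of this paper is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{AIK}}; Theorem \ref{thm:main} below]\label{intro:main}
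Let $\bs$ be a mutation class of finite type. Then $E$ is equivariant under the cluster modular group $\Gamma_\bs$, and
\[
 E(g_0,-)\colon\Xtrop\to\Xpos
\]
is a homeomorphism for every $g_0\in\Xpos$.
\end{thm}

The only earlier proof we know is the original one. It treats the types $A_1\times A_1$, $A_2$, $B_2$ and $G_2$ one at a time, by a degree argument and explicit inequalities. In higher rank it describes the star of each face of the Fock--Goncharov fan as a piecewise linear bundle over a tropical space of lower rank. Induction and invariance of domain then show that $E(g_0,-)$ is a covering map away from the origin, and the simple connectivity of spheres finishes the proof.

Our proof needs no classification, rank two computation, bundle structure or algebraic topology. The theorem amounts to saying that, for any $g_0$ and $g$, there is an essentially unique seed in which no coordinate of $g$ is smaller than that of $g_0$. Existence follows from a short open-and-closed argument (Lemma \ref{lem:exist}). For uniqueness, we fix $g$ and one such seed, and push the \emph{base point} $g_0$ to infinity along a ray in that seed (Lemma \ref{lem:unique}). Far out on the ray the problem becomes tropical, and no other seed qualifies. On the other hand, a competing seed can only be replaced by another competitor as we move along the ray, so there was none at the start.

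The one result we quote is that the tropical cones of distinct seeds have disjoint interiors (Theorem \ref{thm:fan}), which is already used in \cite{AIK} to define $E$. The completeness of the fan and the consistency of the definition of $E$ come out of the proof.

Several ideas have earlier sources. The scheme is a non-linear form of a standard criterion for complete simplicial fans: adjacent cones lie on opposite sides of their common wall, and some open cone meets no other \cite[Corollary 4.5.20]{DRS}. Induction over subsets of mutation directions is the germ of the cluster reduction of \cite{Ish,AIK}. Lemma \ref{lem:basic}\,(b) is essentially the gluing computation of \cite[Section 3.1]{AIK}. That the fan reappears when the base point degenerates was observed, in a different limit, in \cite[Theorem 1.4]{AIK}. What we add is the use of such a degeneration to prove the earthquake theorem itself.

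\subsection{Application: the tangent bundle}
The infinitesimal version of the theorem is proved in \cite{AIK} by a second rank two analysis and a second covering argument. It follows quickly from our lemmas.

\begin{thm}[{\cite[Theorem 1.2]{AIK}}; Theorem \ref{thm:tangent} below]\label{intro:tangent}
In finite type, differentiating the earthquake paths $t\mapsto E(g,tL)$ at $t=0^+$ gives a $\Gamma_\bs$-equivariant isomorphism $\Xpos\times\Xtrop\to T\Xpos$ of topological fiber bundles.
\end{thm}

\subsection*{Organization of the paper}
Section \ref{sec:cluster} fixes the notation and states the quoted result. Theorem \ref{intro:main} is proved in Section \ref{sec:eq}, and Theorem \ref{intro:tangent} in Section \ref{sec:tangent}.

\section{Cluster algebras}\label{sec:cluster}

Our conventions are those of \cite{FG09,AIK}. Put $I=\{1,\dots,n\}$, $\one=(1,\dots,1)\in\bR^I$ and $[a]_+=\max\{a,0\}$. Inequalities between vectors, and logarithms of vectors, are taken entrywise.

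\subsection{Seeds and mutations}
A \emph{labeled seed} $(\ve,\bX)$ consists of a skew-symmetrizable integer matrix $\ve=(\ve_{ij})_{i,j\in I}$ and a free generating set $\bX=(X_i)_{i\in I}$ of the field of rational functions in $n$ variables over $\mathbb{Q}$. For $k\in I$, the \emph{mutation} $\mu_k$ is the involution that changes $\ve$ by the usual matrix mutation and changes $\bX$ by
\begin{equation}\label{eq:X}
 X_k'=X_k^{-1},\qquad X_i'=X_i\big(1+X_k^{-\sgn(\ve_{ik})}\big)^{-\ve_{ik}}\quad(i\ne k).
\end{equation}
A \emph{mutation class} $\bs$ consists of the seeds obtained from a given one by mutations and by permutations of $I$ preserving the symmetrizer. Its seeds $(\ve^{(v)},\bX^{(v)})$ are indexed by the vertices $v$ of the connected graph $\bExch$, whose edges are the mutations and the allowed transpositions. The class is of \emph{finite type} if this graph is finite.

For $J\subset I$, we write $[v]_J$ for the set of vertices obtained from $v$ by finite sequences of mutations $\mu_j$ with $j\in J$. In particular, $[v]_\emptyset=\{v\}$. We call $w$ a \emph{relabeling} of $v$ if $\bX^{(w)}$ is a permutation of $\bX^{(v)}$.

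\subsection{Positive and tropical points}
The \emph{cluster $\X$-manifold} $\Xpos$ has a global chart $\bX^{(v)}\colon\Xpos\to\bR_{>0}^I$ for each vertex $v$. The transition maps are given by \eqref{eq:X} and by permutations. The \emph{tropical $\X$-manifold} $\Xtrop$ has global charts $\bx^{(v)}\colon\Xtrop\to\bR^I$, whose transition maps are the min-plus tropicalizations of the former ones. Thus a mutation acts by
\begin{equation}\label{eq:x}
 x_k'=-x_k,\qquad x_i'=x_i+\ve_{ik}\big[\sgn(\ve_{ik})x_k\big]_+\quad(i\ne k),
\end{equation}
and a relabeling permutes the entries of $\bX^{(v)}$ and of $\bx^{(v)}$ in the same way. Scaling in any chart defines $tL$ for $t>0$ and $L\in\Xtrop$.

The \emph{cluster modular group} $\Gamma_\bs$ is the group of automorphisms of $\bExch$ preserving the exchange matrices and the edge labels. It acts on the two manifolds by
\begin{equation}\label{eq:action}
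 \bX^{(\phi(v))}(\phi(g))=\bX^{(v)}(g),\qquad \bx^{(\phi(v))}(\phi(L))=\bx^{(v)}(L).
\end{equation}

\subsection{The Fock--Goncharov fan}
For a vertex $v$, put
\[
 \cC^+_{(v)}=\{L\in\Xtrop\mid \bx^{(v)}(L)\ge0\}.
\]
These are the maximal cones of a simplicial fan, and two vertices have the same cone only if they are relabelings of each other. This is due to Fock--Goncharov in finite type \cite[Corollary 5.5 and Theorem 5.8]{FG09}. For arbitrary mutation classes, see \cite[Theorem 2.13]{GHKK} together with the synchronicity theorem \cite{Nak}. We use only the following part of this statement.

\begin{thm}[\cite{FG09,GHKK,Nak}]\label{thm:fan}
Let $\bs$ be of finite type and $L\in\Xtrop$. If $\bx^{(v)}(L)>0$ and $\bx^{(w)}(L)\ge0$, then $w$ is a relabeling of $v$.
\end{thm}

\section{Cluster earthquake maps}\label{sec:eq}

\subsection{Exponential maps and logarithmic ratios}
For $g_0,g\in\Xpos$, put
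\begin{gather*}
 \bu^{(v)}(g_0,g)=\log\bX^{(v)}(g)-\log\bX^{(v)}(g_0),\\
 \cD^+_{(v)}(g_0)=\{g\in\Xpos\mid\bu^{(v)}(g_0,g)\ge0\}.
\end{gather*}
The \emph{exponential map} $\exp^{(v)}_{g_0}\colon\cC^+_{(v)}\to\cD^+_{(v)}(g_0)$ sends $L$ to the point $g$ with $\bu^{(v)}(g_0,g)=\bx^{(v)}(L)$. It is a homeomorphism, since these coordinates identify both sets with $\bR_{\ge0}^I$.

Let us see how $\bu=\bu^{(v)}(g_0,g)$ changes under $\mu_k$. Substituting $X_k(g_0)=X_k(g)e^{-u_k}$ into \eqref{eq:X} gives
\begin{equation}\label{eq:u}
 u_k'=-u_k,\qquad u_i'=u_i+\ve_{ik}\log\big(\theta+(1-\theta)e^{\sgn(\ve_{ik})u_k}\big)\quad(i\ne k),
\end{equation}
where $\theta=(1+X_k(g)^{-\sgn(\ve_{ik})})^{-1}\in(0,1)$ does not depend on $g_0$. So \eqref{eq:u} is the tropical rule \eqref{eq:x} with $[a]_+$ replaced by $\log(\theta+(1-\theta)e^a)$. Both functions vanish at $a=0$, and their difference is bounded:
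\begin{equation}\label{eq:bound}
 \log\min\{\theta,1-\theta\}\le\log\big(\theta+(1-\theta)e^a\big)-[a]_+\le0\qquad(a\in\bR).
\end{equation}

\subsection{The earthquake theorem}
From now on, $\bs$ is of finite type.

\begin{thm}\label{thm:main}
For every $g_0\in\Xpos$, the maps $\exp^{(v)}_{g_0}$ glue to a homeomorphism $E(g_0,-)\colon\Xtrop\to\Xpos$. Moreover, $E(\phi(g_0),\phi(L))=\phi(E(g_0,L))$ for all $\phi\in\Gamma_\bs$ and $L\in\Xtrop$.
\end{thm}

We treat the tropical and the positive side together. In the next three lemmas, $M$ and $\bz^{(v)}\colon M\to\bR^I$ denote either of the following:
\begin{itemize}
\item[(T)] $M=\Xtrop$ and $\bz^{(v)}(p)=\bx^{(v)}(p)$;
\item[(P)] $M=\Xpos$ and $\bz^{(v)}(p)=\bu^{(v)}(p,g)$, for a fixed $g\in\Xpos$.
\end{itemize}
Note that the variable in (P) is the base point. We say that a vertex $v$ is \emph{admissible at $p$} if $\bz^{(v)}(p)\ge0$.

\begin{lem}\label{lem:basic}
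Let $v$ be a vertex and $p\in M$.
\begin{itemize}
\item[(a)] The map $\bz^{(v)}$ is a homeomorphism, a relabeling permutes its entries, and $z_k^{(\mu_kv)}=-z_k^{(v)}$.
\item[(b)] If $z_j^{(v)}(p)=0$ for all $j\in J$, then $\bz^{(w)}(p)=\bz^{(v)}(p)$ for all $w\in[v]_J$.
\item[(c)] For $t\ge0$, define $p_t\in M$ by $\bz^{(v)}(p_t)=\bz^{(v)}(p)+t\one$. If $t$ is large enough, every vertex admissible at $p_t$ is a relabeling of $v$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is clear. By \eqref{eq:x} and \eqref{eq:u}, the mutation $\mu_k$ does not change a vector whose $k$-th entry is zero. This gives (b).

For (c), let $L$ be the tropical point with $\bx^{(v)}(L)=\one$. Then for every vertex $w$,
\[
 \bz^{(w)}(p_t)=t\,\bx^{(w)}(L)+O(1)\qquad(t\to\infty).
\]
Indeed, this holds for $w=v$. It passes along each edge of $\bExch$ by \eqref{eq:x}--\eqref{eq:bound}, because $[a]_+$ is Lipschitz and positively homogeneous and $\theta$ does not depend on $t$. If $w$ is not a relabeling of $v$, then $\bx^{(w)}(L)$ has a negative entry by Theorem \ref{thm:fan}, so $w$ is not admissible at $p_t$ for large $t$. As there are finitely many $w$, (c) follows.
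\end{proof}

\begin{lem}[existence]\label{lem:exist}
For any vertex $v$, subset $J\subset I$ and point $p\in M$, there is $w\in[v]_J$ such that $z_j^{(w)}(p)\ge0$ for all $j\in J$. In particular, some vertex is admissible at $p$.
\end{lem}

\begin{proof}
We use induction on $|J|$. The case $J=\emptyset$ is trivial, and for $J=\{k\}$ either $v$ or $\mu_kv$ will do. Let $|J|\ge2$, and let $S\subset M$ be the set of points $p$ for which a suitable $w$ exists. It is a finite union of closed sets, hence closed. It contains
\[
 Z=\{p\in M\mid z_j^{(v)}(p)=0\text{ for all }j\in J\}
\]
and also the point with $\bz^{(v)}=\one$, which is not in $Z$. In the chart $\bz^{(v)}$, the set $Z$ is a linear subspace of codimension at least two, so $M\setminus Z$ is connected. To get $S=M$, it is therefore enough to show that $S$ is a neighborhood of each $p\in S\setminus Z$.

Take a suitable $w$ for such a $p$, and put $K=\{j\in J\mid z_j^{(w)}(p)=0\}$. If $K=J$, then Lemma \ref{lem:basic}\,(b) gives $p\in Z$. So $K\subsetneq J$. Again by (b), the finitely many inequalities
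\[
 z_j^{(w')}>0\qquad(w'\in[w]_K,\ j\in J\setminus K)
\]
hold at $p$, hence on a neighborhood $U$ of $p$. For $q\in U$, the induction hypothesis gives $w'\in[w]_K\subset[v]_J$ with $z_j^{(w')}(q)\ge0$ for all $j\in K$. Thus $q\in S$.
\end{proof}

\begin{lem}[uniqueness]\label{lem:unique}
Let $v$ and $w$ be admissible at $p$, and put $J=\{j\in I\mid z_j^{(w)}(p)=0\}$. Then $[w]_J$ contains a relabeling of $v$.
\end{lem}

\begin{proof}
Call a vertex a \emph{competitor} if it is not a relabeling of $v$. We may assume that $w$ is one. Let $p_t$ be the ray of Lemma \ref{lem:basic}\,(c). The set of $t\ge0$ such that some competitor is admissible at $p_t$ is closed, bounded and contains $0$. Let $\tau$ be its maximum, and choose a competitor $w_1$ admissible at $p_\tau$, taking $w_1=w$ if $\tau=0$. Put $K=\{i\in I\mid z_i^{(w_1)}(p_\tau)=0\}$.

By Lemma \ref{lem:basic}\,(b) and continuity, there is $t>\tau$ such that $z_i^{(w')}(p_t)>0$ for all $w'\in[w_1]_K$ and $i\notin K$. By Lemma \ref{lem:exist} applied to $K$, some $w'\in[w_1]_K$ is then admissible at $p_t$. Since $t>\tau$, this $w'$ is a relabeling of $v$.

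If $\tau=0$, we are done. If $\tau>0$, then $\bz^{(w_1)}(p_\tau)=\bz^{(w')}(p_\tau)$ is a permutation of $\bz^{(v)}(p)+\tau\one$, which has no zero entry. Hence $K=\emptyset$ and $w_1=w'$, contradicting the choice of $w_1$ as a competitor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:exist} in cases (T) and (P), the sets $\cC^+_{(v)}$ and $\cD^+_{(v)}(g_0)$ form finite closed covers of $\Xtrop$ and $\Xpos$, respectively.

Suppose that $g=\exp^{(w)}_{g_0}(L)$, that is, $\bx^{(w)}(L)=\bu^{(w)}(g_0,g)\ge0$. Let $J$ be the set of indices at which this vector vanishes. Let $v$ be a vertex with $L\in\cC^+_{(v)}$ or $g\in\cD^+_{(v)}(g_0)$. By Lemma \ref{lem:unique}, in case (T) or (P) respectively, $[w]_J$ contains a relabeling $w'$ of $v$. By Lemma \ref{lem:basic}\,(b),
\[
 \bx^{(w')}(L)=\bx^{(w)}(L)=\bu^{(w)}(g_0,g)=\bu^{(w')}(g_0,g).
\]
Permuting the entries, we get $\bx^{(v)}(L)=\bu^{(v)}(g_0,g)$. Hence $L\in\cC^+_{(v)}$ and $g=\exp^{(v)}_{g_0}(L)$.

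So the homeomorphisms $\exp^{(v)}_{g_0}$ agree on the overlaps of their domains, and so do their inverses. They therefore glue to a pair of mutually inverse continuous maps. Finally, by \eqref{eq:action}, the relation $g=\exp^{(v)}_{g_0}(L)$ implies $\phi(g)=\exp^{(\phi(v))}_{\phi(g_0)}(\phi(L))$. This is the equivariance.
\end{proof}

\section{Infinitesimal earthquakes}\label{sec:tangent}

\begin{thm}\label{thm:tangent}
The map
\[
 dE\colon\Xpos\times\Xtrop\to T\Xpos,\qquad (g,L)\mapsto\frac{d}{dt}\Big|_{t=0^+}E(g,tL),
\]
is a $\Gamma_\bs$-equivariant isomorphism of topological fiber bundles over $\Xpos$.
\end{thm}

\begin{proof}
Fix $g$, and consider the third case $M=T_g\Xpos$, $\bz^{(v)}=(d\log\bX^{(v)})_g$. Differentiating \eqref{eq:X} shows that $z_k'=-z_k$ and that $z_i'-z_i$ is a multiple of $z_k$ for $i\neq k$. Hence (a) and (b) of Lemma \ref{lem:basic} hold. So does Lemma \ref{lem:exist}, whose proof uses only these two properties.

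We check that Lemma \ref{lem:unique} holds as well. Let $v$ and $w$ be admissible at $\xi\in M$, and put $J=\{j\mid z_j^{(w)}(\xi)=0\}$. Define $h_t\in\Xpos$ by
\[
 \bu^{(v)}(h_t,g)=t\,\bz^{(v)}(\xi)+t^2\one.
\]
This curve leaves $g$ with velocity $-\xi$, so $\bu^{(w')}(h_t,g)/t\to\bz^{(w')}(\xi)$ as $t\to0^+$, for every vertex $w'$. By (b), for small $t>0$ we thus have $u_i^{(w')}(h_t,g)>0$ for all $w'\in[w]_J$ and $i\notin J$. Lemma \ref{lem:exist} in case (P) now gives $w'\in[w]_J$ with $\bu^{(w')}(h_t,g)\ge0$. Since $\bu^{(v)}(h_t,g)$ has only positive entries, Lemma \ref{lem:unique} in case (P) shows that $w'$ is a relabeling of $v$, as required.

For $L\in\cC^+_{(v)}$, the tangent vector $\xi=dE(g,L)$ at $g$ is characterized by $\bz^{(v)}(\xi)=\bx^{(v)}(L)$. So $dE$ restricts to a homeomorphism
\[
 \Xpos\times\cC^+_{(v)}\to\{\xi\in T\Xpos\mid d\log\bX^{(v)}(\xi)\ge0\}
\]
over $\Xpos$. These sets form finite closed covers of the two bundles. The inverse maps agree on overlaps, by the argument in the proof of Theorem \ref{thm:main} with $\bz^{(v)}(\xi)$ in place of $\bu^{(v)}(g_0,g)$. Hence $dE$ is a fiber-preserving homeomorphism. Its equivariance follows by differentiating that of $E$.
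\end{proof}

\end{document}
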